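\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ul}{\underline}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\vac}{|0\rangle}
\newcommand{\tg}{\widetilde{\mf g}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced KP type hierarchies and classical $\mc W$-algebras]
{Reduced multicomponent KP type hierarchies and classical $\mc W$-algebras $\mc W(\mf g,f)$}
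\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carpentier, De Sole, Kac, Valeri and van de Leur obtained special solutions of the integrable hierarchy of the classical $\mc W$-algebra $\mc W(\mf{gl}_N,\ul p)$ from tau-functions of the $\ul p$-reduced multicomponent KP hierarchy. We give a formula which turns a tau-function, together with finitely many arbitrary functions of the space variable, into a solution of the hierarchy attached to an integrable triple in any reductive Lie algebra. We prove that it yields all formal power series solutions, and we determine when two of them coincide. As an application, we prove a conjecture of Kac and van de Leur on the reduced BKP, CKP and DKP hierarchies. We also extend it to the exceptional Lie algebras, for every nilpotent orbit which has an integrable triple.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

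Let $\mf g$ be a reductive Lie algebra and let $f\in\mf g$ be a non-zero nilpotent element. These data determine a Poisson vertex algebra $\mc W(\mf g,f)$, the classical affine $\mc W$-algebra \cite{DSKV13}. For principal $f$ it carries the integrable hierarchy of Drinfeld and Sokolov \cite{DS85}. For $\mf g=\mf{gl}_N$ and $f$ of arbitrary Jordan type $\ul p$, a hierarchy was found in \cite{DSKV16}. In general, De Sole, Jibladze, Kac and Valeri \cite{DSJKV21} attach a bi-Hamiltonian hierarchy to each \emph{integrable triple} $(f_1,f_2,E)$. Here $f=f_1+f_2$, and $f+E$ has semisimple part $f_1+E$ and nilpotent part $f_2$. For simple $\mf g$, such a triple exists exactly when $f$ is outside the seven orbits
\begin{equation}\label{eq:seven}
\tilde A_1\text{ in }G_2,\qquad \tilde A_2+A_1\text{ in }F_4,\qquad
4A_1,\ 2A_2+2A_1,\ 2A_3,\ A_4+A_3,\ A_7\text{ in }E_8 .
\end{equation}

For principal $f\in\mf{gl}_N$, the hierarchy is solved by tau-functions of the reduced KP hierarchy \cite{DJKM82}. More generally, when $f_2=0$, solutions come from loop groups by the dressing method \cite{Wil84}. Hollowood and Miramontes \cite{HM93} used this method to relate generalized Drinfeld--Sokolov hierarchies to the tau-functions of Kac and Wakimoto \cite{KW89}. See also \cite{BF01} for the underlying geometry, and \cite{CW15,LWZ19} for the principal case.

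For $f_2\neq0$, the closest earlier result is due to Carpentier, De Sole, Kac, Valeri and van de Leur \cite[Thm.~7.1]{CDKVL20}. They pass from a tau-function of the $\ul p$-reduced multicomponent KP hierarchy to a solution of the hierarchy of $\mc W(\mf{gl}_N,\ul p)$. Their solutions are special, since a whole block $W_{\bm2\bm2}(\partial)$ of the matrix of generators vanishes on them. Tau-functions of the related constrained matrix KP and constrained CKP hierarchies are studied in \cite{FCW26,CCW26}.

For $\mf g$ of classical type X $=$ A, B, C, D, Kac and van de Leur \cite{KvdL23} described a reduction of the multicomponent XKP hierarchy for each conjugacy class $w$ of the Weyl group. They conjectured that its tau-functions give solutions of the bi-Hamiltonian hierarchy of $\mc W(\mf g,f)$, for the nilpotent element $f$ corresponding to $w$. The theorem of \cite{CDKVL20} is the case X $=$ A.

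Our first main result consists of Theorems \ref{thm:direct} and \ref{thm:converse}. It holds for all $\mf g$ and all integrable triples. A tau-function determines a $\mf g$-valued function $\theta$, see \eqref{eq:theta}. Let $v(x)$ be an arbitrary function with values in a certain subspace $\mf u$ of the centralizer of $f_1$ and $E$. Then the gauge class of
$$
\partial+f+v(x)+[\gamma\theta\gamma^{-1},E],
\qquad\text{where}\quad \frac{d\gamma}{dx}=-(f_2+v(x))\gamma,
$$
solves the hierarchy. Conversely, every formal power series solution has this form. It determines $v(x)$ uniquely, and it determines the tau-function up to the action of an explicit group.

The proof uses the dressing method. The additional ingredient is the time-independent factor $\gamma$. It accounts for $f_2$, which is not the direction of any time flow, and for the generators which do not evolve.

Our second main result is Theorem \ref{thm:KvdL}. It proves the conjecture of Kac and van de Leur, with $f=\Phi(w)$ given by Lusztig's map \cite{Lus11}. Moreover, a single hierarchy serves all $w\in\Phi^{-1}(f)$, and each such $w$ yields all its formal solutions. For the BKP hierarchy the construction involves a choice of finitely many constants. Theorem \ref{thm:exc} is the analogue for the exceptional Lie algebras. It covers all non-zero orbits except \eqref{eq:seven}, where there is no hierarchy of this kind.

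In Section \ref{sec:8} we return to $\mf{gl}_N$ and write down the solutions with arbitrary $W_{\bm2\bm2}(\partial)$. All vector spaces and algebras are over $\mb C$.

\section{Review of classical $\mc W$-algebras and the associated hierarchies}\label{sec:2}

\subsection{Integrable triples}

Let $\mf g$ be the Lie algebra of a connected reductive matrix group $G$, with the form $(u|u')=\tr(uu')$. Include $f$ in an $\mf{sl}_2$-triple $(e,2\chi,f)$ and let $\mf g=\bigoplus_{j\in\frac12\mb Z}\mf g_j$ be the grading by $\ad\chi$. The largest $d$ with $\mf g_d\neq0$ is the \emph{depth} of $f$. By an \emph{integrable triple} we mean elements $f_1,f_2\in\mf g_{-1}$ and $0\neq E\in\mf g_k$, with $k\in\{d,d-\frac12\}$, such that
\begin{enumerate}[(i)]
\item $f=f_1+f_2$, $[f_2,f_1]=[f_2,E]=0$, and $f_1+E$ is semisimple;
\item $E$ commutes with $\mf i=\{u\in\mf g_{\frac12}\mid [f,u]\in[E,\mf g_{-k-\frac12}]\}$.
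\end{enumerate}
With respect to the form $(f|[\cdot\,,\cdot])$ on $\mf g_{\frac12}$, the space $\mf i$ is the orthocomplement of the centralizer of $E$. So (ii) says that this centralizer is coisotropic, and these are the cyclic and quasi-cyclic triples of \cite{DSJKV21}. For $k=d$ condition (ii) is void. We fix a triple and put $m=k+1$, so that $m>d$.

\subsection{Classical $\mc W$-algebras}

We recall some facts from \cite{DSKV13,DSJKV21}. Let $\mf n$ be the centralizer of $E$ in $\mf g_{>0}$, let $\mc N=\exp\mf n$, and let $\mf m=\mf i\oplus\mf g_{\geq1}\subset\mf n$. The orthocomplement of $\mf m$ in $\mf g$ satisfies
\begin{equation}\label{eq:mperp}
\mf g_{\geq0}+[\mf g,E]\subset\mf m^\perp\subset\mf g_{\geq-\frac12}.
\end{equation}
Let $\mc F$ be a commutative algebra with a derivation $\partial$. We keep the same symbols for spaces and groups when their coefficients are extended to $\mc F$. The group $\mc N$ acts by conjugation, that is, by gauge transformations, on the operators $\partial+Q$ with $Q\in f+\mf m^\perp$. Each orbit contains exactly one operator with $Q\in f+\mf g^e$.

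The algebra $\mc W=\mc W(\mf g,f)$ consists of the gauge invariant differential polynomials in $Q$. Restriction identifies it with the algebra of all differential polynomials on $f+\mf g^e$. Hence differential algebra homomorphisms $\mc W\to\mc F$ are the same as gauge classes of elements $Q$ with coefficients in $\mc F$.

The $\lambda$-bracket of $\mc W$ is induced by $\{u_\lambda u'\}=[u,u']+(u|u')\lambda$. Its Hamiltonian flows are as follows. Suppose that $H\in\mc W$ and $\delta\tint H=\tint(X|\delta Q)$ for all $\delta Q\in\mf m^\perp$. Then $\{\tint H,\cdot\,\}$ is the derivation of $\mc W$ induced by
\begin{equation}\label{eq:hamvf}
\dot Q=[\partial+Q,X].
\end{equation}
Here $X$ is determined modulo $\mf m$, which acts by infinitesimal gauge transformations.

\subsection{The integrable hierarchy}

Let $\tg=\mf g((z^{-1}))$, with the form $(uz^i|u'z^j)=\delta_{i+j,0}(u|u')$. Write $Y=Y_++Y_-$ according to $\tg=\mf g[z]\oplus z^{-1}\mf g[[z^{-1}]]$, and let $G_-=\exp(z^{-1}\mf g[[z^{-1}]])$. Extend the grading to $\tg$ by $\deg z=-m$. Since $m>d$,
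\begin{equation}\label{eq:grading}
\tg_{<0}=\mf g_{<0}\oplus z\mf g[z],\qquad \tg_0=\mf g_0,\qquad
\tg_{>0}=\mf g_{>0}\oplus z^{-1}\mf g[[z^{-1}]].
\end{equation}
The element
\begin{equation}\label{eq:Lambda}
\Lambda=f_1+zE=z^{1/m}\Ad(z^{\chi/m})(f_1+E)
\end{equation}
is semisimple of degree $-1$. Thus $\tg=\mf h\oplus\mf h^\perp$, where $\mf h$ and $\mf h^\perp$ are the kernel and the image of $\ad\Lambda$. As $f_2\in\mf h$ is nilpotent, $\ad(\Lambda+f_2)$ is bijective on $\mf h^\perp$. Let $\mf z$ be the center of $\mf h$, and put $L_Q=\partial+Q+zE$. The next lemma goes back to \cite{DS85}, see also \cite{DSJKV21}.

\begin{lemma}\label{lem:dress}
For $Q\in f+\mf m^\perp$ there is $S\in\exp\tg_{>0}$, called a \emph{dressing} of $L_Q$, such that
$$
S^{-1}L_QS=\partial+\Lambda+f_2+h,\qquad h\in\mf h_{>-1}.
$$
It is unique up to right multiplication by $\exp\mf h_{>0}$. If $Q\in f+\mf g_{\geq0}$, one can take $S\in\exp\tg_{\geq1}$ and $h\in\mf h_{\geq0}$.
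\end{lemma}
\begin{proof}
Replacing $S$ by $Se^Y$, with $Y\in\mf h^\perp_j$ and $j>0$, adds $[\Lambda+f_2,Y]$ to the component of $S^{-1}L_QS$ of degree $j-1$. It does not change the lower components. So the $\mf h^\perp$-components can be removed one degree at a time. This gives existence and the last claim.

If $S$ and $\tilde S$ are dressings, write $S^{-1}\tilde S=e^Xe^Y$ with $X\in\mf h_{>0}$ and $Y\in\mf h^\perp_{>0}$. Then $Se^X$ is also a dressing, so the lowest component of $Y$ commutes with $\Lambda+f_2$. Hence $Y=0$.
\end{proof}

For $a\in\mf z$, the series $R_a=SaS^{-1}=\sum_nR_{a,n}z^n$ is independent of the dressing and commutes with $L_Q$. Its coefficients are differential polynomials in $Q$.

\begin{proposition}\label{prop:flow}
For $a\in\mf z_{-j}$, $j>0$, the element $h_a=-\frac mj(E|R_{a,-1})$ lies in $\mc W$, and $\tint h_a=\tint(a|h)$. The derivation $\{\tint h_a,\cdot\,\}$ is induced by
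\begin{equation}\label{eq:flow}
\dot Q=[R_{a,-1},E].
\end{equation}
\end{proposition}
\begin{proof}
An element $n\in\mc N$ fixes $E$, and $nS$ is a dressing of $nL_Qn^{-1}$. So $h_a$ is gauge invariant. For any derivation $\delta$ of the matrix entries which commutes with $\partial$, we have
$$
\delta(S^{-1}L_QS)=S^{-1}(\delta L_Q)S+[S^{-1}L_QS,S^{-1}\delta S].
$$
Pair this with $a$. Since $(a|[\mf h,\tg])=0$, we get
\begin{equation}\label{eq:var}
\tint\big(a\,\big|\,\delta(\Lambda+f_2+h)\big)=\tint(R_a|\delta L_Q).
\end{equation}
First take $\delta=z\frac{d}{dz}$, which acts on $\tg_j$ as $\frac1m(\ad\chi-j)$. Then \eqref{eq:var} reads $-\frac jm\tint(a|h)=\tint(E|R_{a,-1})$, so $\tint h_a=\tint(a|h)$. Next take for $\delta$ a variation of $Q$. Then \eqref{eq:var} shows that \eqref{eq:hamvf} holds with $X=R_{a,0}$. Finally, the coefficient of $z^0$ in $[L_Q,R_a]=0$ gives $[\partial+Q,R_{a,0}]=[R_{a,-1},E]$.
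\end{proof}

The functionals $\tint(a|h)$ are the commuting Hamiltonians of \cite{DSJKV21}. We omit those with $a\in\mf z_0$, which generate conjugation by constant matrices. From now on $\mc F$ carries commuting derivations $\partial$ and $\partial_a$, $a\in\mf z_{<0}$, where $\partial_a$ is linear in $a$. A \emph{solution} of the hierarchy is a gauge class $Q$ over $\mc F$ such that
\begin{equation}\label{eq:hier}
\partial_a\big(F(Q)\big)=\{\tint h_a,F\}(Q)
\qquad\text{for all }F\in\mc W\text{ and all homogeneous }a\in\mf z_{<0}.
\end{equation}
Fix a homogeneous basis $\{a_i\}$ of $\mf z_{<0}$. A solution is \emph{formal} if $\mc F=\mb C[[x,\bm t]]$, with $\partial=\partial/\partial x$ and $\partial_{a_i}=\partial/\partial t_i$. By Taylor's formula, a formal solution is determined by its restriction to $\bm t=0$.

\section{Tau-functions and the Sato--Wilson equations}\label{sec:3}

Fix $\kappa\neq0$. Let $\widehat{\mf g}=\tg\oplus\mb C$ be the affine Lie algebra, with bracket
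$$
[uz^i,u'z^j]=[u,u']z^{i+j}+\kappa i\delta_{i+j,0}(u|u').
$$
Let $M=\bigoplus_{n\in\frac12\mb Z_{\geq0}}M_n$ be a representation of these relations, with finite-dimensional $M_n$, in which $uz^i$ lowers the \emph{energy} $n$ by $i$. Assume that $M_0=\mb C\vac$ and $\mf g\vac=0$. The vacuum module and the Fock spaces $M$ of Section \ref{sec:6} are examples. Both $\widehat{\mf g}$ and $G_-$ act on $\overline M=\prod_nM_n\otimes\mc F$. We write $\langle\tau\rangle$ for the coefficient of $\vac$ in $\tau\in\overline M$.

A \emph{tau-function} is a vector $\tau=\tau_0\,\Theta^{-1}\vac$, with $\tau_0\in\mc F$ invertible and $\Theta\in G_-$, such that
\begin{equation}\label{eq:tau}
\partial\tau=-\Lambda\tau,\qquad \partial_a\tau=-a\tau\quad(a\in\mf z_{<0}).
\end{equation}
Write $\Theta=1+\theta z^{-1}+O(z^{-2})$, and let $\{u_i\}$, $\{u^i\}$ be dual bases of $\mf g$. Since $\langle(uz)\tau\rangle=-\kappa\tau_0(u|\theta)$, we have
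\begin{equation}\label{eq:theta}
\tau_0=\langle\tau\rangle,\qquad
\theta=-\frac1{\kappa\tau_0}\sum_i\langle(u_iz)\tau\rangle\,u^i .
\end{equation}

\begin{lemma}\label{lem:SW}
For every tau-function we have the Sato--Wilson equations
\begin{equation}\label{eq:SW}
\partial(\Theta)=(\Theta\Lambda\Theta^{-1})_-\Theta,\qquad
\partial_a(\Theta)=(\Theta a\Theta^{-1})_-\Theta .
\end{equation}
\end{lemma}
\begin{proof}
Apply $\tau_0^{-1}\Theta$ to $\partial_a\tau=-a\tau$. Since $\mf g[z]\vac=0$, the element $Y=\partial_a(\Theta)\Theta^{-1}-(\Theta a\Theta^{-1})_-$ maps $\vac$ to $\mc F\vac$. Write $Y=\sum_{n>0}Y_nz^{-n}$. Then $0=\langle(uz^n)Y\vac\rangle=n\kappa(u|Y_n)$ for all $u\in\mf g$, so $Y=0$. The same argument applies to $\partial$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $g\in G_-(\mb C)$ and $\alpha_1,\alpha_2,\ldots\in\mf g[z]$. Then
$$
\exp\Big(\sum_is_i\alpha_i\Big)\,g=\Theta^{-1}e^{Y},
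$$
where $\Theta\in G_-(\mb C[[\bm s]])$, $\Theta|_{\bm s=0}=g^{-1}$, and $Y$ is a power series in $\bm s$ without constant term, with coefficients in $\mf g[z]\oplus\mb C\subset\widehat{\mf g}$.
\end{lemma}
\begin{proof}
Work in a finite-dimensional quotient of $\mb C[[\bm s]]$, with maximal ideal $I$. The element $g^{-1}(\sum s_i\alpha_i)g$ lies in the nilpotent Lie algebra $\widehat{\mf g}\otimes I$. This algebra is the direct sum of its subalgebras $z^{-1}\mf g[[z^{-1}]]\otimes I$ and $(\mf g[z]\oplus\mb C)\otimes I$. By induction on the powers of $I$, every exponential factors uniquely according to this decomposition. Now pass to the inverse limit.
\end{proof}

In particular, each $g\in G_-(\mb C)$ gives a tau-function over $\mb C[[x,\bm t]]$, namely
\begin{equation}\label{eq:taug}
\tau_g=\exp\Big(-x\Lambda-\sum_it_ia_i\Big)\,g\vac .
\end{equation}

\section{Tau-functions for the Hamiltonian hierarchy associated to $\mc W(\mf g,f)$}\label{sec:4}

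Let $\mf c=\mf g\cap\mf h$ be the centralizer of $f_1$ and $E$ in $\mf g$. It is a graded subalgebra containing $f_2$. The corresponding connected subgroup $G_{\mf c}\subset G$ fixes $\mf z$ pointwise. The following two theorems are our first main result.

\begin{theorem}\label{thm:direct}
Let $\tau$ be a tau-function and let $\theta$ be as in \eqref{eq:theta}. Let $v\in\mf c_{\geq0}\otimes\mc F$ and $\gamma\in G_{\mf c}(\mc F)$ satisfy
\begin{equation}\label{eq:gamma}
\partial(\gamma)=-(f_2+v)\gamma,\qquad \partial_a(\gamma)=0\quad(a\in\mf z_{<0}).
\end{equation}
Then
\begin{equation}\label{eq:Q}
Q=f+v+[\gamma\theta\gamma^{-1},E]
\end{equation}
is a solution of the hierarchy \eqref{eq:hier}. Moreover, $h_a(Q)=-\frac m{\kappa j}\,\partial\partial_a\log\tau_0$ for $a\in\mf z_{-j}$.
\end{theorem}
\begin{proof}
By \eqref{eq:mperp}, $Q\in f+\mf m^\perp$. The first equation in \eqref{eq:SW} gives
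\begin{equation}\label{eq:L1}
\Theta(\partial+\Lambda)\Theta^{-1}=\partial+(\Theta\Lambda\Theta^{-1})_+=\partial+\Lambda+[\theta,E].
\end{equation}
By \eqref{eq:gamma},
\begin{equation}\label{eq:Dv}
D_v:=\partial+\Lambda+f_2+v=\gamma(\partial+\Lambda)\gamma^{-1}.
\end{equation}
Conjugating \eqref{eq:L1} by $\gamma$, we obtain
\begin{equation}\label{eq:S}
L_Q=SD_vS^{-1},\qquad S=\gamma\Theta\gamma^{-1}\in G_- .
\end{equation}
By \eqref{eq:grading}, $S$ is a dressing of $L_Q$. Hence $R_a=\gamma\Theta a\Theta^{-1}\gamma^{-1}$. The coefficient of $z^{-1}$ in the second equation of \eqref{eq:SW} now gives $R_{a,-1}=\gamma\,\partial_a(\theta)\gamma^{-1}$. Since $\partial_a$ kills $\gamma$, and therefore $v$, we get $\partial_aQ=[R_{a,-1},E]$. By Proposition \ref{prop:flow}, this implies \eqref{eq:hier}.

Finally, $\partial\tau_0=-\langle(Ez)\tau\rangle=\kappa\tau_0(E|\theta)$. So $\partial_a\partial\log\tau_0=\kappa(E|R_{a,-1})$.
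\end{proof}

Fix a graded complement $\mf u$ to $[f_2,\mf c_{\geq1}]$ in $\mf c_{\geq0}$, and let
$$
\mf r=\{Y\in\mf h_{>0}\mid (Y|\mf c)=0\}.
$$
This is a subalgebra, by Lemma \ref{lem:r} below. For $v\in\mf u[[x]]$, equation \eqref{eq:gamma} has a unique solution $\gamma\in G_{\mf c}(\mb C[[x]])$ with $\gamma(0)=1$. Denote by $Q_{g,v}$ the formal solution \eqref{eq:Q} attached to $\tau_g$, $v$ and this $\gamma$.

\begin{theorem}\label{thm:converse}
\begin{enumerate}[(a)]
\item Every formal solution of the hierarchy \eqref{eq:hier} is the gauge class of $Q_{g,v}$ for some $g\in G_-(\mb C)$ and $v\in\mf u[[x]]$.
\item The solutions defined by $Q_{g,v}$ and $Q_{\tilde g,\tilde v}$ coincide if and only if $\tilde v=v$ and $\tilde g\in\exp(\mf r)\,g\,\mc N$, where both groups are taken over $\mb C$.
\end{enumerate}
\end{theorem}

By (b), none of the $\dim\mf u$ functions of $x$ can be dispensed with. For $v=0$, the factor $\gamma=e^{-xf_2}$ is polynomial in $x$.

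\section{Proof of Theorem \ref{thm:converse}}\label{sec:5}

\subsection{Preliminary results}

\begin{lemma}\label{lem:c}
The form $(\cdot|\cdot)$ is non-degenerate on $\mf c$.
\end{lemma}
\begin{proof}
Reduce the grading of $\mf g$ modulo $m$. The zero component is still $\mf g_0$, and $f_1+E$ becomes homogeneous. Since it is semisimple, its orbit under the centralizer $G_0$ of $\chi$ is closed \cite{Vin76}.

Choose a Hermitian product in the defining representation such that $\mf g^*=\mf g$ and $\chi^*=\chi$. After moving this product by an element of $G_0$, we may assume that $f_1+E$ has minimal norm in its orbit (as in \cite{KN79}). Then the $\mf g_0$-component of $[f_1+E,f_1^*+E^*]$ vanishes, that is, $[f_1,f_1^*]+[E,E^*]=0$. For $c\in\mf c$ we get
$$
0=\big(\,[[f_1,f_1^*]+[E,E^*],c]\,\big|\,c^*\big)=\|[f_1^*,c]\|^2+\|[E^*,c]\|^2 .
$$
Hence $c^*\in\mf c$. Since $(c|c^*)>0$ for $c\neq0$, the lemma follows.
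\end{proof}

\begin{lemma}\label{lem:r}
We have $\mf h_{\geq0}=\mf c_{\geq0}\oplus\mf r$, $[\mf c+\mf r,\mf r]\subset\mf r$, and $\exp\mf r\subset\mc N\ltimes G_-$.
\end{lemma}
\begin{proof}
By \eqref{eq:grading}, we have $\mf h_0=\mf c_0$, and the subalgebra $\mf p=\mf h\cap\mf g[[z^{-1}]]$ equals $\mf c_{\leq0}\oplus\mf h_{>0}$. The form pairs $\mf h_j$ and $\mf h_{-j}$ perfectly. So $\mf r$ is the orthocomplement of $\mf p$ in $\mf h$, and therefore $[\mf p,\mf r]\subset\mf r$. By Lemma \ref{lem:c}, $\mf h_j=\mf c_j\oplus\mf r_j$ for $j>0$. Finally, let $Y\in\mf r$. The coefficient of $z$ in $[\Lambda,Y]=0$ shows that the constant term of $Y$ commutes with $E$, so this term lies in $\mf n$.
\end{proof}

In the rest of this section we set $\bm t=0$ and work over $\mb C[[x]]$. This suffices, since formal solutions are determined by their initial values.

\begin{lemma}\label{lem:recog}
Let $Q\in f+\mf m^\perp$ and $v\in\mf u[[x]]$. Suppose that $L_Q=TD_vT^{-1}$ with $T\in\mc N\ltimes G_-$. Define $g\in G_-(\mb C)$ by $T(0)^{-1}\in g\mc N$. Then $Q$ is gauge equivalent to $Q_{g,v}$.
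\end{lemma}
\begin{proof}
Write $T=n\gamma\Theta\gamma^{-1}$ with $n\in\mc N$ and $\Theta\in G_-$. Then $\Theta(0)=g^{-1}$, and by \eqref{eq:Dv}
$$
\Theta(\partial+\Lambda)\Theta^{-1}=(n\gamma)^{-1}L_Q(n\gamma).
$$
The right-hand side contains no negative powers of $z$. So $\Theta$ satisfies the first equation in \eqref{eq:SW}. This equation determines the Taylor coefficients of $\Theta$ recursively from $\Theta(0)$. Hence $\Theta$ is the series attached to $\tau_g$, and \eqref{eq:S} gives $n^{-1}L_Qn=L_{Q_{g,v}}$.
\end{proof}

\subsection{Proof of part (a)}

Represent the initial value of the solution by $Q\in f+\mf g^e\subset f+\mf g_{\geq0}$. By Lemmas \ref{lem:dress} and \ref{lem:r}, there is $S\in\exp\tg_{\geq1}$ such that
$$
S^{-1}L_QS=\partial+\Lambda+f_2+v+\rho,\qquad v\in\mf c_{\geq0},\quad\rho\in\mf r .
$$
Replacing $S$ by $Se^X$, with $X\in\mf c_j$ and $j\geq1$, preserves this form. It changes $v$ by $[f_2,X]$ plus terms of higher degree. Doing so for $j=1,\frac32,\dots$, we achieve $v\in\mf u[[x]]$.

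Let $\gamma$ be attached to this $v$. By Lemma \ref{lem:r}, $\gamma^{-1}\rho\gamma\in\mf r$. So the equation $\partial(K)=-(\gamma^{-1}\rho\gamma)K$ has a solution $K$ in the pro-unipotent group $\exp\mf r$. Then
$$
D_v+\rho=\gamma K(\partial+\Lambda)K^{-1}\gamma^{-1}.
$$
Thus $L_Q=TD_vT^{-1}$ for $T=S\cdot\gamma K\gamma^{-1}$. Both factors of $T$ lie in $\mc N\ltimes G_-$, so Lemma \ref{lem:recog} applies. \qed

\subsection{Proof of part (b)}

Put $Q=Q_{g,v}$ and $\tilde Q=Q_{\tilde g,\tilde v}$. Let $S$ and $\tilde S$ be their dressings \eqref{eq:S}, so that $S(0)=g^{-1}$ and $\tilde S(0)=\tilde g^{-1}$.

Suppose that $L_{\tilde Q}=nL_Qn^{-1}$ with $n\in\mc N$. By Lemma \ref{lem:dress}, $K=\tilde S^{-1}nS$ lies in $\exp\mf h_{>0}$, and $KD_vK^{-1}=D_{\tilde v}$. By Lemma \ref{lem:r}, $K\in\exp(\mf r)e^X$ for some $X\in\mf c_{>0}$, and reduction modulo $\mf r$ gives
$$
e^X(\partial+f_2+v)e^{-X}=\partial+f_2+\tilde v .
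$$
Assume that $X\neq0$, and let $X_j$ be its lowest component. In degree $j-1$ we find $[X_j,f_2]\in\mf u$. Hence $[X_j,f_2]=0$, by the choice of $\mf u$. So $X_j$ commutes with $f$, which is impossible since $\ad f$ is injective on $\mf g_{>0}$. Therefore $X=0$, $\tilde v=v$ and $K\in\exp\mf r$. At $x=0$ we get $\tilde g=K(0)\,g\,n(0)^{-1}$.

Conversely, let $\tilde g\in K_0g\mc N$ with constant $K_0\in\exp\mf r$. By \eqref{eq:Dv}, the element $K=\gamma K_0\gamma^{-1}\in\exp\mf r$ commutes with $D_v$. Lemma \ref{lem:recog}, applied to $T=SK^{-1}$, shows that $Q$ is gauge equivalent to $Q_{\tilde g,v}$. \qed

\section{The $w$-reduced XKP hierarchies}\label{sec:6}

\subsection{Review of the bilinear equations}

In this section $\mf g$ is $\mf{gl}_N$, $\mf{so}_N$ or $\mf{sp}_N$. We write the constructions of \cite{KvdL23} in terms of the space of modes of the free fields. A conjugacy class $w$ of the Weyl group is a collection of positive and negative cycles. In type A all cycles are positive, and in type D the number of negative cycles is even. In type D we identify classes, and nilpotent orbits, which are interchanged by $O_N$.

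The space of modes $\mc H$ is a $\mb C[z^{\pm1}]$-module with a bilinear form $B$. This form is skewsymmetric in type C and symmetric otherwise. The space $\mc H$ is the orthogonal sum of the following summands.
\begin{enumerate}[(1)]
\item A positive cycle of length $\ell$ gives the sum of two isotropic spaces $\mb C[y^{\pm1}]\psi^+$ and $\mb C[y^{\pm1}]\psi^-$, with $z=y^\ell$ and $B(y^i\psi^+,y^j\psi^-)=\delta_{i+j,-1}$. For $j\in\mb Z$, let $\alpha_j$ act on them as $y^j$ and $-y^j$ respectively.
\item A negative cycle of length $\ell$ gives $\mb C[y^{\pm1}]\phi$, with $z=y^{2\ell}$. Here $B(y^i\phi,y^j\phi)$ is $(-1)^i\delta_{i+j,-1}$ in type C, and $(-1)^i\delta_{i+j,0}$ in types B and D. For odd $j$, let $\alpha_j=y^j$.
\item In type B there is one more summand $\mb C[z^{\pm1}]\phi$. Here $B(z^i\phi,z^j\phi)$ is $\delta_{i+j,0}$ if the number of negative cycles is odd, and $\delta_{i+j,-1}$ otherwise.
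\end{enumerate}
We denote by $\alpha^{(b)}_j$ the operator $\alpha_j$ of the cycle $b$, extended by zero.

Let $V\subset\mc H$ be spanned by the following vectors. For a positive cycle take $y^i\psi^\pm$, $0\leq i<\ell$. For a negative cycle take $y^i\phi$, $0<i<2\ell$. Take also every generator $\phi$ with $B(\phi,\phi)=0$. The generators with $B(\phi,\phi)=1$ are even in number; group them in pairs $(\phi,\phi')$, and take
\begin{equation}\label{eq:upm}
u_+=\phi+\sqrt{-1}\,\phi',\qquad u_-=z(\phi-\sqrt{-1}\,\phi').
\end{equation}
Then $\mc H=V[z^{\pm1}]$ and $B(uz^i,u'z^j)=\delta_{i+j,-1}\beta(u,u')$, for a non-degenerate form $\beta$ on $V$. In types B, C, D the algebra $\mf g$ is the Lie algebra of $\beta$. In type A it acts on $V=\mb C^N\oplus(\mb C^N)^*$, where $\mb C^N$ is spanned by the vectors $y^i\psi^+$.

The $\alpha_j^{(b)}$ are commuting semisimple elements of $\tg$, and they lie in $\mf g[z]$ for $j>0$. Their span $\mf s_w$ over $\mb C((z^{-1}))$ has dimension equal to the rank of $\mf g$, so it is a Cartan subalgebra.

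Let $M$ be the Fock space of the Clifford algebra of $(\mc H,B)$, or of the Weyl algebra in type C, with vacuum annihilated by $U=V[z]$. Normally ordered quadratic elements make it a module as in Section \ref{sec:3}, with $\kappa=1,\frac12,-\frac12$ for $\mf{gl}_N,\mf{so}_N,\mf{sp}_N$ respectively. In type A we consider only vectors $\tau$ of charge zero.

In type B there is a second Fock space $M'$, which is that of the BKP hierarchy. It is attached to the form $B(\cdot\,,z^{-1}\cdot)$. Its vacuum is annihilated by $U=V_0\oplus zV[z]$, where $V_0\subset V$ is maximal isotropic. Its subspace of energy zero is the spin module of $\mf g$.

Let $\{\xi_i\}$, $\{\xi^i\}$ be dual bases of $\mc H$ for the relevant form, and put $\Omega_n=\sum_iz^n\xi_i\otimes\xi^i$. These operators commute with the diagonal action of $\widehat{\mf g}$. The reduced bilinear equations are
\begin{equation}\label{eq:bilinear}
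\Omega_n(\tau\otimes\tau)=\tfrac\epsilon2\,\delta_{n,0}\,\tau\otimes\tau,\qquad n\geq0,
\end{equation}
where $\epsilon=0$ for $M$ and $\epsilon=1$ for $M'$. They hold for $\tau=\vac$.

Bosonization turns the $\alpha_j^{(b)}$, $j>0$, into derivatives with respect to times $s^{(b)}_j$. It turns $\tau$ into a collection of functions of these times, and \eqref{eq:bilinear} into Hirota equations. We identify such a collection with its Taylor expansion at a variable point. Thus a \emph{tau-function of the $w$-reduced hierarchy} is a solution $\tau$ of \eqref{eq:bilinear} in the completed Fock space, with coefficients in an algebra of functions $\mc F$, such that
\begin{equation}\label{eq:times}
\partial\tau/\partial s_j^{(b)}=\alpha_j^{(b)}\tau,\qquad j>0.
\end{equation}
The coordinates of $\tau$, in particular those in \eqref{eq:theta}, are finite linear combinations of derivatives of the functions of the collection. In type A these are the tau-functions of \cite[Sec.~2]{CDKVL20}, and $\langle\tau\rangle=\tau^{\ul0}$.

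\begin{lemma}\label{lem:orbit}
A solution of \eqref{eq:bilinear} whose component of energy zero is $\vac$ lies in $G_-\vac$.
\end{lemma}
\begin{proof}
In this proof $B$ denotes the form which defines the Fock space. Let $\eta$ be the first non-zero component of $\tau$ of positive energy $n$. It suffices to show that $\eta=(Xz^{-n})\vac$ for some $X\in\mf g$. Indeed, we then replace $\tau$ by $\exp(-Xz^{-n})\tau$ and repeat; the product of the exponentials converges in $G_-$.

By homogeneity, the tensor $\vac\otimes\eta+\eta\otimes\vac$ satisfies the linear equations \eqref{eq:bilinear}. Take the equation for $\Omega_0$ and apply $\langle\xi\,\cdot\,\rangle$, with $\xi\in U$, to the first factor. We get $\xi\eta\in\mc H\vac$ for all $\xi\in U$; note that $\vac\in\mc H\vac$ in $M'$. So $\eta$ is a two-particle state, plus a one-particle state in the case of $M'$. In either case $\eta=Y\vac$ for a quadratic element $Y$ of energy $n$, and $n$ is an integer.

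View $Y$ as an operator on $\mc H$, and put $b(\xi,\xi')=B(\xi,Y\xi')$ for $\xi,\xi'\in U^\perp$. The form $b$ has the symmetry opposite to that of $B$, and it determines $Y\vac$. The equation for $\Omega_1$ reads
$$
\sum_i([Y,z]\xi_i)\vac\otimes\xi^i\vac=0 .
$$
Since $\mc H\vac\simeq\mc H/U$, this means that $b(z\xi,\xi')=b(\xi,z\xi')$ on $U^\perp$. Now $U^\perp=V[z]$ for $M$, and $U^\perp=V_0^\perp\oplus zV[z]$ for $M'$. Therefore
$$
b(uz^i,u'z^j)=\delta_{i+j,\,n-1+\epsilon}\,b_0(u,u')
$$
for a form $b_0$ on $V$ with the same symmetry as $b$. (For $M'$ and $n=1$, this prescribes $b_0$ only when one argument is in $V_0^\perp$, and we take any skewsymmetric extension.) Write $b_0(u,u')=\beta(u,Xu')$. Then $X\in\mf g$; in type A this uses that $\eta$ has charge zero. The elements $Xz^{-n}$ and $Y$ define the same form $b$, so $\eta=(Xz^{-n})\vac$.
\end{proof}

\subsection{The conjecture of Kac and van de Leur}

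We need the following part of the description of Lusztig's map $\Phi$ from conjugacy classes of the Weyl group to nilpotent orbits \cite[Sec.~4]{Lus11}. A positive cycle of length $\ell$ contributes to the Jordan type of $\Phi(w)$ one part $\ell$ in type A, and two parts $\ell$ otherwise. In type C a negative cycle of length $\ell$ contributes one part $2\ell$. In types B and D the remaining parts depend only on the negative cycles. The largest of these parts occurs once and equals $2\ell+1$, where $\ell$ is the maximal length of a negative cycle. If there are no negative cycles, what remains is one part $1$ in type B and nothing in type D.

Here is our second main result.

\begin{theorem}\label{thm:KvdL}
Every non-zero nilpotent element $f$ of $\mf{gl}_N$, $\mf{so}_N$ or $\mf{sp}_N$ has an integrable triple with the following properties. For every $w$ with $f\in\Phi(w)$, and a suitable identification of $\mf g$ with the algebra constructed above:
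\begin{enumerate}[(a)]
\item Each $a\in\mf z_{<0}$ is a linear combination of the $\alpha_j^{(b)}$, $j>0$. Let $-\partial_a$ be the same combination of the $\partial/\partial s_j^{(b)}$, and introduce $x$ by translating the times along $\partial_\Lambda$.
\item Every tau-function in $\overline M$ of the $w$-reduced hierarchy, with $\langle\tau\rangle$ invertible, gives solutions of the hierarchy \eqref{eq:hier} of $\mc W(\mf g,f)$ by formulas \eqref{eq:theta} and \eqref{eq:Q}.
\item In type B, let $\tau\in\overline{M'}$ be a tau-function over $\mb C[[\bm s]]$ whose component $\sigma$ of energy zero does not vanish at $\bm s=0$. Then $\tau=\Theta^{-1}\sigma$ for a solution $\Theta\in G_-$ of \eqref{eq:SW}, and this $\Theta$ gives solutions of \eqref{eq:hier} by formula \eqref{eq:Q}.
\item All formal solutions of \eqref{eq:hier} are obtained from (b), and in type B also from (c), by specializing the times.
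\end{enumerate}
\end{theorem}
\begin{proof}
Let $p\geq2$ be the largest part of the Jordan type of $f$, and let $r_1$ be its multiplicity. We select some cycles of $w$ and put $\Lambda=\sum_b\alpha_1^{(b)}$, the sum being over the selected cycles.

\emph{Case 1: $\mf g$ is not orthogonal, or $r_1\geq2$.} Here $d=p-1$. Select all positive cycles of length $p$, and in type C also all negative cycles of length $p/2$. In types A and C they account for all $r_1$ parts $p$. In types B and D the negative cycles contribute at most one part $p$, so exactly $\lfloor r_1/2\rfloor\geq1$ cycles are selected. Let $V_1$ be the part of $V$ in the selected summands.

\emph{Case 2: $\mf g=\mf{so}_N$ and $r_1=1$.} Then $p=2\ell+1$, where $\ell$ is the maximal length of a negative cycle. Select one such cycle. We may assume that its generator is the first member $\phi$ of a pair \eqref{eq:upm}, since the two members play symmetric roles. Let $V_1$ be the span of $u_+,y\phi,\dots,y^{2\ell-1}\phi,u_-$. Then $\Lambda$ acts by
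\begin{equation}\label{eq:case2}
u_+\mapsto y\phi\mapsto\dots\mapsto y^{2\ell-1}\phi\mapsto\tfrac12(u_-+zu_+),
\qquad u_-\mapsto z\,y\phi .
\end{equation}
Since $\mf g\simeq\bigwedge^2V$, we have $d=p-\frac32$ if $p-1$ is a part, and $d=p-2$ otherwise.

In both cases $V=V_1\oplus V_2$ with $V_2=V_1^\perp$, and $\Lambda=f_1+zE$ with $f_1,E\in\mf g$ vanishing on $V_2$. All Jordan blocks of $f_1$ on $V_1$ have size $p$. The remaining parts of $f$ form the Jordan type of a nilpotent element $f_2\in\mf g$ supported on $V_2$, because the parity conditions on multiplicities hold for both $f$ and $f_1$. We identify $f$ with $f_1+f_2$ and take $\chi$ diagonal in the given basis of $V_1$. Then $E$ has degree $k=p-1$ in Case 1, and $k=p-2$ in Case 2. The element $f_1+E$ is $\Lambda$ acting on $\mc H/(z-1)\mc H$. It is semisimple, since $y^m=1$ there on the selected summands. This proves condition (i).

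Condition (ii) is void unless we are in Case 2 and $p-1$ is a part. Then $\mf g_{-d}=u_-\wedge V'$, where $V'$ is the lowest eigenspace of $\chi$ in $V_2$. For $u'\in V'$, \eqref{eq:case2} gives
$$
[E,u_-\wedge u']=y\phi\wedge u'=[f,u_+\wedge u'].
$$
So $\mf i=u_+\wedge V'$, and this space commutes with $E$.

Up to isomorphism, the triple does not depend on $w$. In type C with $p$ even we have $\Lambda^p=z$ on $V_1$, so $E$ is determined by $f_1$ and $\chi$. In all other cases $f$ determines the number and the kind of the selected cycles.

(a) Since $\Lambda\in\mf s_w$, we have $\mf s_w\subset\mf h$. So $\mf z$ centralizes the Cartan subalgebra $\mf s_w$, and therefore $\mf z\subset\mf s_w$. As in \eqref{eq:Lambda}, the eigenvalues of $a\in\mf z_{-j}$ are constant multiples of $z^{j/m}$. For $j>0$, it follows that $a$ involves only finitely many $\alpha^{(b)}_i$, all with $i>0$.

(b) By Lemma \ref{lem:orbit}, $\tau=\tau_0\Theta^{-1}\vac$. By (a) and \eqref{eq:times}, equations \eqref{eq:tau} hold. So Theorem \ref{thm:direct} applies.

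(c) The energy zero part of \eqref{eq:bilinear} says that $\sigma(0)$ is a pure spinor \cite{KvdL98}, so we may take it as the vacuum of $M'$. By Lemma \ref{lem:orbit}, $\tau(0)=g\sigma(0)$ with $g\in G_-(\mb C)$. Then Lemma \ref{lem:factor} gives
$$
\tau=\exp\Big(\sum s_j^{(b)}\alpha_j^{(b)}\Big)g\,\sigma(0)=\Theta^{-1}e^Y\sigma(0).
$$
The vector $e^Y\sigma(0)$ has energy zero, so it equals $\sigma$. The same $\Theta$ is attached to the tau-function $\exp(\sum s_j^{(b)}\alpha_j^{(b)})g\vac$ in $\overline M$. Now apply Lemma \ref{lem:SW} and (b).

(d) For every $g\in G_-(\mb C)$, the vector $\exp(\sum s_j^{(b)}\alpha_j^{(b)})g\vac$ satisfies \eqref{eq:bilinear} and \eqref{eq:times}, in either Fock space. By (a), its series $\Theta$ specializes to that of $\tau_g$. So (d) follows from Theorem \ref{thm:converse}(a).
\end{proof}

\begin{remark}
In (c), the series $\Theta$ need not be determined by $\tau$. The ambiguity is the extension of $b_0$ in the proof of Lemma \ref{lem:orbit}, which depends on $\dim\bigwedge^2V_0$ constants. In both (b) and (c), the XKP times outside $\mf z$ are parameters of the solution.
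\end{remark}

\section{The exceptional Lie algebras}\label{sec:7}

Let $\mf g$ be simple, with adjoint group $G$ and Cartan subalgebra $\mf t$, and put $q=z^{-1}$. A Cartan subalgebra of $\tg$ has \emph{type} $w$ if it is conjugate, over the field of Puiseux series, to the space of all series
\begin{equation}\label{eq:type}
\sum_s\eta_sq^s,\qquad \eta_s\in\mf t,\quad w\eta_s=e^{2\pi\sqrt{-1}s}\eta_s ,
\end{equation}
see \cite{KL88}. Its preimage in $\widehat{\mf g}$ is the Heisenberg subalgebra of type $w$, which supplies the times of the corresponding Kac--Wakimoto hierarchy. The subalgebra $\mf s_w$ of Section \ref{sec:6} is an example. Hence the following theorem, combined with Theorems \ref{thm:direct} and \ref{thm:converse}, extends the conjecture of Kac and van de Leur to all types.

\begin{theorem}\label{thm:exc}
Let $f\neq0$ be a nilpotent element of a simple Lie algebra, outside the orbits \eqref{eq:seven}. Then $f$ has an integrable triple such that, for every $w$ with $f\in\Phi(w)$, the algebra $\mf z$ lies in a Cartan subalgebra of $\tg$ of type $w$.
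\end{theorem}

\subsection{Some preliminaries on nilpotent orbits}

We use the following results. Here $\mf l$ is a Levi subalgebra, $G_{\mf l}$ is its group, and $\Phi_{\mf l}$ is its Lusztig map.
\begin{enumerate}[(F1)]
\item Every $w$ is elliptic in the Weyl group of some $\mf l$, and then $\Phi(w)\supset\Phi_{\mf l}(w)$ \cite{Lus11}.
\item If $w$ is elliptic for $\mf l$ and $f\in\Phi_{\mf l}(w)$, then the Kazhdan--Lusztig map of $\mf l$ sends $f$ to $w$ \cite{Lus12,Yun21}. That is, for $X$ in a dense open subset of $\mf l[[q]]$, the element $f+qX$ lies in a Cartan subalgebra of $\mf l((q))$ of type $w$.
\item Every nilpotent orbit of $\mf l$ is the minimal reduction type of some element \cite{Yun21}. That is, for nilpotent $f\in\mf l$ there is $\xi\in f+q\mf l[[q]]$ with this property: if a $G_{\mf l}((q))$-conjugate of $\xi$ lies in $\mf l[[q]]$, then $f$ is in the orbit closure of its constant term.
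\item A nilpotent element of integer depth $d$ in a reductive Lie algebra has an integrable triple with $k=d$ \cite[Sec.~2.4]{DSJKV21}.
\end{enumerate}

\begin{lemma}\label{lem:depth}
If $\mf l$ contains the $\mf{sl}_2$-triple of $f$, and $d'$ is the depth of $f$ in $\mf l$, then $d<d'+1$.
\end{lemma}
\begin{proof}
Suppose that $d\geq d'+1$, and take $\xi$ as in (F3). In this proof we grade $\tg$ by $\deg q=-d$. Then all components of $\xi$ have degree at most $-1$, and all elements of such degrees lie in $\mf g[[q]]$. Let $H\subset G((q))$ be the connected reductive group whose Lie algebra is the degree zero part $q\mf g_d\oplus\mf g_0\oplus q^{-1}\mf g_{-d}$. Its orbit through the base point of $G((q))/G[[q]]$ is a flag variety $H/P$, with tangent space $q^{-1}\mf g_{-d}$.

For $g\in H$, let $\xi_g\in\mf g_{\leq-1}$ be the constant term of $g^{-1}\xi g$. Put
$$
\Delta(g)=\det\big((\ad\xi_g)^{2d}:\mf g_d\to\mf g_{-d}\big).
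$$
Under right translation by $P$, the function $\Delta$ is multiplied by the square of the determinant on $\mf g_d$. So it is a section of a non-zero power of the canonical bundle of $H/P$, and it has zeros.

The zero set is projective, and it is stable under the connected center of $G_{\mf l}$, which fixes $\xi$. Hence it contains a fixed point of this torus. Such a fixed point is represented by an element of $G_{\mf l}((q))$. By (F3), the corresponding $\xi_g$ has $f$ in its orbit closure. But the rank of $(\ad\xi_g)^{2d}$ is less than $\dim\mf g_d$, which is the rank of $(\ad f)^{2d}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exc}}

By Theorem \ref{thm:KvdL}(a) and its proof, we may assume that $\mf g$ is exceptional. It suffices to find a triple such that, for every $w$ with $f\in\Phi(w)$,
\begin{equation}\label{eq:eigen}
f_1+E\text{ is conjugate to some }\eta\in\mf t\text{ with }w\eta=e^{2\pi\sqrt{-1}/m}\eta .
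\end{equation}
Indeed, by \eqref{eq:Lambda}, $\Lambda$ is then conjugate to $\eta q^{-1/m}$ over the Puiseux series. So it is conjugate there to an element of a Cartan subalgebra of type $w^{-1}$, and $w^{-1}$ is conjugate to $w$. The centralizer of $\Lambda$ is connected, so its first Galois cohomology over $\mb C((q))$ is trivial \cite{St65}. Hence the conjugation can be performed over $\mb C((q))$. Finally, a Cartan subalgebra containing $\Lambda$ contains $\mf z$.

Let $\mf l_0$ be a minimal Levi subalgebra containing $f$, and choose the $\mf{sl}_2$-triple in it. Given $w$, take $\mf l$ as in (F1). By Bala--Carter theory \cite{CM93}, we may assume after conjugation that $f\in\Phi_{\mf l}(w)$ and $\mf l\supset\mf l_0$.

\emph{Case 1: $d$ is an integer.} The element $f$ is distinguished in $\mf l_0$, hence even. By Lemma \ref{lem:depth}, its depth in $\mf l_0$ is $d$. By (F4), it has an integrable triple in $\mf l_0$ with $k=d$, and this is also an integrable triple in $\mf g$.

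For $X\in\mf l[[q]]$, let $X_d$ be the $\mf l_d$-component of its constant term. As $m=d+1$,
$$
q^{-1/m}\Ad(q^{-\chi/m})(f+qX)=f+X_d+(\text{positive powers of }q).
$$
By (F2), for generic $X$ the element $f+qX$ is conjugate to a series \eqref{eq:type}. Compare the invariant polynomials of $\mf l$ on the two elements. We find that $\eta_s=0$ for $s<1/m$, and that $f+X_d$ and $\eta_{1/m}$ have the same image in the adjoint quotient of $\mf l$. The image of an eigenspace of $w$ in this quotient is closed. So, for every $X_d\in\mf l_d$, the semisimple part of $f+X_d$ is conjugate to a vector $\eta$ as in \eqref{eq:eigen}. Taking $X_d=E$ gives \eqref{eq:eigen}.

\emph{Case 2: $d$ is not an integer.} By \cite[Table~1]{DSJKV21}, eight orbits remain. In each of them $f$ is principal in $\mf l_0$. We write $f=f_1+f_2$, where $f_2$ is a long root vector in a factor $A_1$ of $\mf l_0$, and $f_1$ is as follows:
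$$
\begin{array}{c|ccccc}
\mf g&E_6,E_8&E_7&E_7&F_4&E_6,E_7,E_8\\ \hline
f&3A_1&(3A_1)'&4A_1&A_1+\tilde A_1&2A_2+A_1\\
f_1&2A_1&2A_1&(3A_1)''&\tilde A_1&2A_2\\
k&1&1&1&1&2
\end{array}
$$
The weighted Dynkin diagrams \cite{CM93} show that $f_1$ has depth $k$ in $\mf g$ and that $d=k+\frac12$. Let $(e_i,2\chi_i,f_i)$ be the two commuting $\mf{sl}_2$-triples, and let $\mf g_{i,j}$ be the joint eigenspaces of $\ad\chi_1$ and $\ad\chi_2$. Then $|i|\leq k$ and $|j|\leq1$, and $j=\pm1$ occurs only with $i=0$. Hence $\mf g_{-d}=\mf g_{-k,-\frac12}$.

We shall choose $E\in\mf g_{k,0}$, commuting with $f_2$, so that $f_1+E$ is semisimple and
\begin{equation}\label{eq:incl}
[E,\mf g_{-k,-\frac12}]\subset[f_1,\mf g_{1,-\frac12}].
\end{equation}
The space $\mf g_{1,-\frac12}$ commutes with $f_2$ and with $E$, for degree reasons. So \eqref{eq:incl} gives $\mf i\subset\mf g_{1,-\frac12}$, and condition (ii) follows.

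For $k=1$ take $E=e_1$. Then \eqref{eq:incl} holds by the representation theory of $\mf{sl}_2$. By the tables in \cite[Sec.~2]{Lus12}, every $w$ with $f\in\Phi(w)$ is an involution. Being elliptic for $\mf l$, it acts as $-1$ on the Cartan subalgebra of $[\mf l,\mf l]$. This gives \eqref{eq:eigen}.

For $k=2$, the factor $2A_2$ lies in the subalgebra $\mf{sl}_6$ of $E_6$ which commutes with the factor $A_1$. As an $\mf{sl}_6$-module, $\bigoplus_i\mf g_{i,-\frac12}$ is the sum of $\bigwedge^3\mb C^6$ and of $0$, $1$ or $3$ copies of $\mb C^6\oplus(\mb C^6)^*$, for $E_6$, $E_7$, $E_8$ respectively. We may take $f_1$ principal in the diagonal $\mf{sl}_3$ acting on $\mb C^6=\mb C^3\oplus\mb C^3$. Let $E$ be a highest root vector of this $\mf{sl}_3$.

Over $\mf{sl}_3$, the above module is a sum of trivial, three-dimensional and adjoint modules. Only the adjoint ones have the weight $-2$. In them \eqref{eq:incl} holds, because the highest coroot of $\mf{sl}_3$ is $\chi_1$. By the same tables, $w$ is a Coxeter element of a root subsystem $2A_2+A_1$ or $3A_2$. The semisimple element $f_1+E$ is conjugate to an eigenvector of a Coxeter element of $2A_2$, with eigenvalue $e^{2\pi\sqrt{-1}/3}$. The remaining factor fixes this vector, and \eqref{eq:eigen} follows. \qed

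\section{Solutions for $\mc W(\mf{gl}_N,\ul p)$}\label{sec:8}

Let $\ul p=(p_1\geq\dots\geq p_r)$, where $p=p_1>1$ has multiplicity $r_1$. As in \cite{CDKVL20}, the space $\mb C^N$ has a basis $e_{(a,i)}$, $1\leq i\leq p_a$, and $fe_{(a,i)}=e_{(a,i+1)}$. Let $\Pi$ be the projection onto the sum of the blocks with $a\leq r_1$, along the sum $V_2$ of the others. Let $\iota:\mb C^{r_1}\to\mb C^N$ send $e_a$ to $e_{(a,1)}$, and let $\pi:\mb C^N\to\mb C^{r_1}$ pick the coordinates $(a,p)$. The triple of Theorem \ref{thm:KvdL} is
$$
f_1=f\Pi,\qquad f_2=f(1-\Pi),\qquad E=\iota\pi .
$$
Here $m=p$ and $\mf c=\mf{gl}_{r_1}\oplus\mf{gl}(V_2)$. The space $\mf z_{<0}$ is spanned by the powers $\Lambda^j$, $j\geq1$, and by the scalar matrices $z^j$, whose flows vanish.

The Hamiltonians of \cite{DSKV16,CDKVL20} come from the fractional powers of the Lax operator $\mc L(\partial)=(\pi(\partial+Q)^{-1}\iota)^{-1}$. The next proposition shows that their hierarchy is \eqref{eq:hier}, up to constant factors in the times.

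\begin{proposition}\label{prop:lax}
We have $h_{\Lambda^j}=\frac pj\Res_\partial\tr(-\mc L(\partial))^{j/p}$, where $(-\mc L(\partial))^{1/p}$ has leading term $-\partial$.
\end{proposition}
\begin{proof}
The proof of Theorem \ref{thm:converse}(a) shows that the $Q_{g,v}$ realize all initial values, so it suffices to check the identity on them. Conjugation of $\partial+Q$ and $R_a$ by $\gamma^{-1}$ changes neither side. So we may replace them by $\partial+f_1+[\theta,E]$ and $\Theta a\Theta^{-1}$.

Put $z=\mu^p$. Define $\zeta:\mb C^{r_1}\to\mb C^N$ by $\zeta e_a=\sum_i\mu^{p-i}e_{(a,i)}$. Define $\zeta^*:\mb C^N\to\mb C^{r_1}$ by $\zeta^*e_{(a,i)}=\mu^{i-1}e_a$ for $a\leq r_1$, and $\zeta^*V_2=0$. Comparing matrix entries, we find for $j\geq0$ and $n\in\mb Z$
\begin{equation}\label{eq:zeta}
\Lambda\zeta=\mu\zeta,\qquad \Res_\mu\mu^jz^n\zeta\zeta^*=\Res_zz^n\Lambda^j\Pi .
\end{equation}
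Define pseudodifferential operators $P,\tilde P=1+O(\partial^{-1})$ by
$$
\psi:=\pi\Theta\zeta e^{-\mu x}=Pe^{-\mu x},\qquad
\psi^*:=e^{\mu x}\zeta^*\Theta^{-1}\iota=(\tilde Pe^{\mu x})^T .
$$
By \eqref{eq:L1}, $(\partial+Q+z\iota\pi)\Theta\zeta e^{-\mu x}=0$. Applying $\pi(\partial+Q)^{-1}$ gives $\mc L\psi=-\mu^p\psi$. Hence $-\mc L=P(-\partial)^pP^{-1}$.

Next, $\partial^n\psi=\pi\Theta_n\zeta e^{-\mu x}$, where $\Theta_0=\Theta$ and $\Theta_{n+1}=\partial(\Theta_n)-\Theta_n\Lambda$. By \eqref{eq:L1} and induction, $\Theta_n\Theta^{-1}$ is polynomial in $z$. So \eqref{eq:zeta} gives
$$
\Res_\mu(\partial^n\psi)\psi^*=\Res_z\pi\Theta_n\Pi\Theta^{-1}\iota
=-\Res_z\pi\,\partial^n(\Theta)(1-\Pi)\Theta^{-1}\iota=0 .
$$
The last residue vanishes because $\pi(1-\Pi)=0$ and $(1-\Pi)\iota=0$, so that the series is $O(z^{-2})$.

Recall the standard identity $\Res_\mu(Ae^{-\mu x})(\tilde Ae^{\mu x})^T=-\Res_\partial A\tilde A^*$, where $*$ is the formal adjoint, see e.g.\ \cite[Lem.~3.1]{CDKVL20}. It now gives $\tilde P^*=P^{-1}$. Using it once more,
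$$
(E|R_{\Lambda^j,-1})=\Res_z\tr\pi\Theta\Lambda^j\Theta^{-1}\iota
=\Res_\mu\mu^j\tr\psi\psi^*=-\Res_\partial\tr P(-\partial)^jP^{-1}.
$$
This is the claimed identity.
\end{proof}

We take for $\mf u$ the sum of $\mf{gl}_{r_1}$ and the span of the matrix units $E_{(b,1),(c,p_c-i)}$, where $b,c>r_1$ and $0\leq i<\min\{p_b,p_c\}$, cf.\ \cite[Sec.~6.3]{CDKVL20}. Let $W(\partial)$ be the $r\times r$ matrix of generators of $\mc W(\mf{gl}_N,\ul p)$ from \cite[Sec.~6.4]{CDKVL20}. Let $(-\partial)^{\ul p}$ be the diagonal matrix with entries $(-\partial)^{p_a}$. Let $T(\partial)$ be the quasideterminant of $\partial+Q$ with respect to the rows $(a,1)$ and the columns $(a,p_a)$, $1\leq a\leq r$.

\begin{corollary}\label{cor:gl}
Take a tau-function of the $\ul p$-reduced $r$-component KP hierarchy with $\tau^{\ul m}$ invertible, and shift its indices so that $\ul m=\ul0$. Let $v(x)$ take values in $\mf u$, let $\gamma$ and $Q$ be as in Theorem \ref{thm:direct}, and put $\tilde\theta=\gamma\theta\gamma^{-1}$. Then $W(\partial)=(-\partial)^{\ul p}+T(\partial)$ solves the hierarchy of $\mc W(\mf{gl}_N,\ul p)$, and every formal solution has this form. For $a\leq r_1<b,c$ we have
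\begin{align*}
W_{bc}(\partial)&=\sum_iv_{(b,1),(c,p_c-i)}(-\partial)^i,\qquad
W_{ab}(\partial)=-\sum_{i=0}^{p_b-1}\tilde\theta_{(a,p),(b,p_b-i)}(-\partial)^i,\\
W_{ba}(\partial)&=\sum_{c>r_1}\sum_{i=1}^{p_c}
\Big(\big(\delta_{bc}(-\partial)^{p_c}-W_{bc}(\partial)\big)(-\partial)^{i-1-p_c}\Big)_+
\circ\tilde\theta_{(c,i),(a,1)},
\end{align*}
where $+$ denotes the differential part.
\end{corollary}
\begin{proof}
To compute $T(\partial)$, one solves the rows $(b,i)$, $i\geq2$, of $(\partial+Q)\varphi=0$ and substitutes the result in the rows $(b,1)$. For $b>r_1$ the former rows give
$$
\varphi_{(b,l)}=(-\partial)^{p_b-l}\varphi_{(b,p_b)}
-\sum_{a\leq r_1}\sum_{i>l}(-\partial)^{i-l-1}\big(\tilde\theta_{(b,i),(a,1)}\varphi_{(a,p)}\big).
$$
For $b\leq r_1$ the same holds with $\partial+v_1$ in place of $\partial$, where $v_1$ is the $\mf{gl}_{r_1}$-component of $v$. The substitution gives the stated expressions for the entries of $(-\partial)^{\ul p}+T(\partial)$. It also shows that, for all $a$ and $b$, the $(a,b)$ entry has order less than $\min\{p_a,p_b\}$.

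By \cite[Sec.~10]{CDKVL20}, $W(\partial)-(-\partial)^{\ul p}$ is obtained from $T(\partial)$ by a Gauss elimination which enforces these bounds. It leaves unchanged an operator which already satisfies them. So the corollary follows from Theorem \ref{thm:KvdL} and Proposition \ref{prop:lax}.
\end{proof}

For $v=0$ we have $\tilde\theta=e^{-x\ad f_2}\theta$, and we get solutions with $W_{\bm2\bm2}(\partial)=0$, as in \cite[Thm.~7.1]{CDKVL20}. In general, the coefficients of $W_{\bm2\bm2}(\partial)=(W_{bc}(\partial))_{b,c>r_1}$ are arbitrary functions of $x$.

\end{document}
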